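\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\large\bf The Yamada--Watanabe theorem without compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general form of the Yamada--Watanabe theorem requires solutions to be compatible with the input. A stochastic equation, however, makes sense as soon as its driver remains a martingale or a semimartingale in the filtration of the solution. We determine when the theorem survives under these weaker requirements. For an arbitrary finite dimensional local martingale driver, it holds for martingale preserving solutions if and only if the driver has the predictable representation property. For every other driver there is a Markovian equation with bounded Borel coefficients that has weak existence and pathwise uniqueness but no adapted solution. For general stochastic models, a partial compatibility condition supports the theorem if and only if it is a full compatibility condition for larger $\sigma$-algebras. For Brownian motion, solutions may anticipate the noise if the resulting drift is square integrable, and the exponent $2$ cannot be lowered.

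\vspace{.1in}
\noindent{\bf Key words:} weak solution, strong solution, pathwise uniqueness, partial compatibility, predictable representation property, enlargement of filtrations

\vspace{.1in}
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60H10. Secondary: 60G05, 60G44, 60H20.
\end{abstract}

\section{Introduction and main theorem}

This paper takes up a question left open in Section 3 of \citet{Kur14}. By the theorem of \citet{YW71}, weak existence and pathwise uniqueness for an It\^o equation yield a unique law and a strong solution. The proof puts two solutions on one probability space, conditionally independent given the noise, and checks that the noise is still a Brownian motion for the joint filtration. \citet{Jac80} found the hypothesis that makes this step work for semimartingale drivers. \citet{Kur07,Kur14} formulated it for arbitrary stochastic models and called it {\em compatibility}: given the past of the input, the past of the solution must say nothing about the future of the input. Other versions of the theorem, such as those of \citet*{BLP15}, \citet{The25} and \citet{Hub26}, build this hypothesis into the definition of a solution.

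Compatibility is more than the equation needs. Uniqueness proofs normally use only that the driver is a martingale or a semimartingale in the filtration of the solutions. A martingale requirement of this kind is what \citet{Kur14} calls a {\em partial compatibility} condition. His Example 3.1 shows that the coupling step can fail under such a condition, and he therefore asks that a compatible solution be constructed separately. This leaves open whether the theorem fails, or only its proof. We give a necessary and sufficient condition for the theorem to hold.

Let the input $Y=(U,M)$ be a cadlag process in $\R^m$ with law $\nu$. Let $\{\F_t\}$ be the smallest filtration that satisfies the usual conditions and to which $Y$ is adapted. Assume that $M$ is an $\R^d$-valued $\{\F_t\}$-local martingale with $M(0)=0$. The component $U$, which may be absent, carries any other randomness in the coefficients. Consider
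\begin{equation}\label{sde}
X(t)=x_0+\int_0^t b(s,X,Y)\,ds+\int_0^t\sigma(s,X,Y)\,dM(s),
\end{equation}
where $X$ is finite dimensional, and $b$ and $\sigma$ are bounded and predictable for the coordinate filtration on path space. We call the equation {\em Markovian} if $b$ and $\sigma$ are Borel functions of $(s,X(s-),Y(s-))$.

\begin{definition}\label{soldef}
A {\em solution} is a pair $(X,Y)$ of cadlag processes, adapted to a filtration $\{\G_t\}$ satisfying the usual conditions, such that $Y$ has law $\nu$, $M$ is a $\{\G_t\}$-local martingale, and (\ref{sde}) holds. It is {\em strong} if $X=F(Y)$ a.s.\ for a Borel map $F$, and {\em adapted} if $X$ is $\{\F_t\}$-adapted. {\em Pathwise uniqueness} holds if any two solutions with the same $Y$ and the same $\{\G_t\}$ are indistinguishable.
\end{definition}

The word strong is used as in \citet{Kur14}. For compatible solutions, strong and adapted mean the same thing. By a monotone class argument, the stochastic integral in (\ref{sde}) is the same in every filtration to which $(X,Y)$ is adapted and in which $M$ is a semimartingale. We use this fact without comment when we move solutions from one space to another.

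Recall that $M$ has the {\em predictable representation property} if every $\{\F_t\}$-local martingale is the sum of its initial value and a stochastic integral with respect to $M$.

\begin{theorem}\label{main}\
\begin{itemize}
\item[a)] Suppose that $M$ has the predictable representation property. If (\ref{sde}) has a solution and pathwise uniqueness holds, then all solutions are adapted and have the same joint law.
\item[b)] Suppose that $M$ does not have the predictable representation property. Then there is a Markovian equation in $\R^3$ for which a solution exists and pathwise uniqueness holds, but no solution is adapted.
\item[c)] Suppose in addition that, almost surely, $M$ is not constant on any interval $[0,t]$, $t>0$. Then the equation in (b) can be chosen to have a solution that is not strong. In particular, either there is no strong solution or joint uniqueness in law fails.
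\end{itemize}
\end{theorem}

Part (a) is a routine consequence of the classical argument. Parts (b) and (c) are the converse, and they need no assumption on the jumps of $M$ or on the structure of the filtration. Some hypothesis is needed in (c): if $M=0$, then every coupling is allowed and the classical argument gives a strong solution.

\begin{remark}{\rm
The equation we construct has the form $dX=b(t,X(t),Y(t))\,dt$. If $Y=M$, adjoining $M$ to the state turns it into an additive noise equation
\[dX=b(t,X(t))\,dt+\sigma\,dM\]
in $\R^{d+3}$, with $\sigma$ constant. Thus the Yamada--Watanabe theorem for equations of this form characterizes the predictable representation property. When $\F_0$ is trivial, it equivalently characterizes the extreme points of the set of local martingale laws \citep{JY77}.}
\end{remark}

\begin{example}{\rm
Let $M=W$ be a Brownian motion and let $U$ be an independent Poisson process or Brownian motion. Definition \ref{soldef} then asks that $(U,W)$ have the prescribed law and that $W$ be a $\{\G_t\}$-Brownian motion. Since $W$ does not represent the martingales of $U$, parts (b) and (c) apply. With this notion of weak solution, the Yamada--Watanabe theorem is false for It\^o equations with random coefficients.}
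\end{example}

The next example shows the mechanism. It uses an observation that we will need again. If $f$ is measurable with values in $\{0,1\}$, then
\begin{equation}\label{kill}
v(t)=\int_0^t\one_{\{v(s)=0\}}f(s)\,ds
\end{equation}
has a solution if and only if $f=0$ almost everywhere, and the solution is then $v=0$. Indeed, $v'=0$ almost everywhere on $\{v=0\}$, so the integrand vanishes almost everywhere.

\begin{example}\label{coin}{\rm
Let $B$ be a Brownian motion, let $\theta$ be its exit time from $(-1,1)$, and toss an independent fair coin. If $B(\theta)=-1$ and the coin shows heads, let $M$ be $B$ stopped on leaving $(-2,1)$. Otherwise, let $M$ be $B$ stopped at $\theta$. Take $Y=M$, set $\sgn(0)=1$, and consider
\[dX_1=dM,\qquad dX_2=\sgn(X_2)\,dt,\qquad dX_3=\one_{\{X_3=0\}}\one_{\Theta}(X_1,X_2)\,dt,\]
with $X(0)=0$ and $\Theta=\{x_1=-1,\,x_2>0\}\cup\{x_1<-1,\,x_2<0\}$.

The second equation says that $X_2(t)=Lt$ for a $\G_0$-measurable sign $L$. By (\ref{kill}), the third says that on $\{M(\theta)=-1\}$, $L=1$ exactly when $M$ continues to move after $\theta$. Thus a solution must predict the coin, but the prediction is checked only if $M$ goes down.

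Revealing the coin at time zero gives a solution. If two solutions have signs $L$ and $L'$, then $M(\theta)=1$ on $\{L\ne L'\}$. Optional stopping gives $E[M(\theta)\one_{\{L\neq L'\}}]=0$, so pathwise uniqueness holds. Finally, in any solution $M(\cdot\wedge\theta)$ is a stopped $\{\G_t\}$-Brownian motion and is therefore independent of $L$. It follows that $P\{L=1\}=\frac12$, and that $P\{L=1|M\}=\frac12$ on $\{M(\theta)=1\}$. So this equation has weak existence, pathwise uniqueness and joint uniqueness in law, but it has no strong solution.}
\end{example}

Section \ref{partial} answers the same question for general stochastic models. There the constraints may be arbitrary conditions on the joint law, and a soft extreme point argument suffices. An equation can impose only almost sure constraints, and a general input contains nothing like the coin of Example \ref{coin}. Section \ref{duality} supplies a substitute by showing that a certain linear program has an optimal dual solution. Section \ref{markov} turns almost sure constraints into Markovian equations and proves Theorem \ref{main}. Section \ref{semi} treats solutions for which the driver is only a semimartingale.

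The counterexamples are built for the purpose and have discontinuous coefficients. Some irregularity is unavoidable. If one compatible solution exists, as it does under the continuity assumptions of \citet{Kur14}, Example 3.6, then pathwise uniqueness produces an adapted solution, and every other solution coincides with it.

Several ideas come from elsewhere. Drifts that force a solution to anticipate the noise were used by \citet{SW22} to separate pathwise from path-by-path solvability. Theorem \ref{abs} is related to the result of \citet{Pla16} and \citet{Kura20} that all measurements on a convex state space can be performed jointly if and only if the space is a simplex. The duality in Section \ref{duality} is of the Neyman--Pearson type familiar from shortfall hedging \citep{FL00}. Our proof of dual attainment follows the idea of \citet{DS99} of separating rare large jumps from a bounded sequence of stochastic integrals.

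\section{Partial compatibility}\label{partial}

In this section $Y$ has law $\nu$ on an arbitrary complete, separable metric space $S_2$. For each $\alpha$ in an index set $\mathcal A$, fix a $\sigma$-algebra $\B^{S_2}_\alpha\subset\B(S_2)$ and a family $\mathcal H_\alpha\subset L^1(\nu)$. An {\em output space} is a complete, separable metric space $S_1$ together with $\sigma$-algebras $\B^{S_1}_\alpha\subset\B(S_1)$. For an $S_1$-valued $X$, let $\F_\alpha^X$ and $\F_\alpha^Y$ be the completions of $X^{-1}(\B_\alpha^{S_1})$ and $Y^{-1}(\B_\alpha^{S_2})$. Following \citet{Kur14}, we call $X$ {\em partially compatible} with $Y$ if
\[E[h(Y)|\F_\alpha^X\vee\F^Y_\alpha]=E[h(Y)|\F_\alpha^Y],\qquad\alpha\in\mathcal A,\ h\in\mathcal H_\alpha.\]
Compatibility is the case $\mathcal H_\alpha=L^1(\nu)$. Two outputs are {\em jointly} partially compatible if the identity holds with $\F_\alpha^{X_1}\vee\F_\alpha^{X_2}$ in place of $\F_\alpha^X$.

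Let $\K_\alpha$ be the set of $k\in L^\infty(\nu)$ such that
\[\int kf\,\big(h-E^\nu[h|\B_\alpha^{S_2}]\big)\,d\nu=0\]
for all $h\in\mathcal H_\alpha$ and all bounded, $\B_\alpha^{S_2}$-measurable $f$. It is a weak$^*$ closed subspace that contains $L^\infty(\B_\alpha^{S_2})$. Directly from the definitions, $X$ is partially compatible if and only if
\begin{equation}\label{inK}
E[g(X)|Y=\cdot\,]\in\K_\alpha\quad\mbox{for all $\alpha$ and all bounded, $\B_\alpha^{S_1}$-measurable $g$}.
\end{equation}

A {\em model} is a set $\mathcal S$ of laws of partially compatible pairs $(X,Y)$. It has {\em pointwise uniqueness} if $X_1=X_2$ a.s.\ whenever $X_1$ and $X_2$ are jointly partially compatible and the laws of $(X_1,Y)$ and $(X_2,Y)$ are in $\mathcal S$.

\begin{theorem}\label{abs}
The following are equivalent.
\begin{itemize}
\item[a)] For every output space, every nonempty model with pointwise uniqueness has a strong solution.
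\item[b)] For every output space, two partially compatible outputs that are conditionally independent given $Y$ are jointly partially compatible.
\item[c)] For each $\alpha$, $\K_\alpha=L^\infty(\widehat{\B}_\alpha)$ for a $\sigma$-algebra $\widehat\B_\alpha\supset\B_\alpha^{S_2}$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
By (\ref{inK}), condition (c) says that partial compatibility is full compatibility with $\widehat\B_\alpha$ in place of $\B_\alpha^{S_2}$. Thus Theorem 1.5 and Lemma 2.11 of \citet{Kur14} already cover every partial compatibility condition for which the Yamada--Watanabe principle is true.}
\end{remark}

\begin{proof}
Assume (c). For conditionally independent outputs,
\[E[g_1(X_1)g_2(X_2)|Y]=E[g_1(X_1)|Y]\,E[g_2(X_2)|Y].\]
Since $\K_\alpha$ is closed under products, (\ref{inK}) gives (b).

Assume (b), and take two conditionally independent copies of a solution. They are equal by pointwise uniqueness, so the conditional law of the solution given $Y$ is a point mass. This gives (a).

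Assume (a). Fix $\alpha$ and write $\K=\K_\alpha$. Call a partition of unity $k_1,\ldots,k_n$ by nonnegative elements of $\K$ {\em rigid} if no nonzero $q\in\K$ satisfies $0\le q\le k_i\wedge k_j$ with $i\ne j$.

We claim that a rigid partition consists of indicators. Take $S_1=\{1,\ldots,n\}$, let $\B_\alpha^{S_1}$ contain all subsets, and let the other $\sigma$-algebras on $S_1$ be trivial. Let $\mathcal S$ consist of the single law with $P\{X=i|Y\}=k_i(Y)$. For two jointly partially compatible solutions, $q(Y)=P\{X_1=i,X_2=j|Y\}$ defines an element of $\K$ with $0\le q\le k_i\wedge k_j$. Rigidity therefore gives pointwise uniqueness. By (a), the solution is strong, which is the claim.

Let $\I=\{k\in\K:0\le k\le 1\}$ and $\mathcal D=\{A:\one_A\in\K\}$. The class $\mathcal D$ contains $S_2$ and is closed under proper differences and countable disjoint unions. If $k$ is an extreme point of $\I$, then $(k,1-k)$ is rigid, since $0\le q\le k\wedge(1-k)$ implies $k\pm q\in\I$. Hence all extreme points of $\I$ are indicators.

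Call a set {\em thin} if no nonzero element of $\I$ vanishes outside it. If $C$ is not thin, then $\{k\in\I:k\le\one_C\}$ is a nonzero, weak$^*$ compact face of $\I$. By the Krein--Milman theorem, $C$ contains a nonnull member of $\mathcal D$. Taking a maximal disjoint family of such members, we see that every Borel set $C$ contains a set $D\in\mathcal D$ with $C\setminus D$ thin.

Now let $A,B\in\mathcal D$. Choose such sets $D_1,\ldots,D_4$ in the four cells $A\cap B$, $A\setminus B$, $B\setminus A$ and $(A\cup B)^c$, and let $R$ be the complement of their union. The five functions
\[\tfrac12\one_{R\cap A},\quad\tfrac12\one_{R\setminus A},\quad\tfrac12\one_{R\cap B},\quad\tfrac12\one_{R\setminus B},\quad\one_{R^c}\]
belong to $\K$ and sum to $1$. The supports of any two meet in a thin set, so the partition is rigid. It must consist of indicators, so $R$ is null and $A\cap B=D_1$ up to a null set. Thus $\mathcal D$ is a $\sigma$-algebra. A second application of the Krein--Milman theorem gives $\K=L^\infty(\mathcal D)$.
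\end{proof}

\section{Orthogonal martingales and duality}\label{duality}

We return to the setting of Theorem \ref{main}. Write $H\cdot N$ for a stochastic integral, $R^*$ for the supremum of $|R|$, and $\mathbb H^1$ for the space of martingales with $E[R^*]<\infty$. We use the inequalities of Davis, Fefferman and Kunita--Watanabe \citep[Chapter VII]{DM82} and the vector stochastic integral \citep[Chapter IV]{Jac79}.

Choose $\{\F_t\}$-stopping times $\tau_n\uparrow\infty$ with $M(\cdot\wedge\tau_n)\in\mathbb H^1$. Choose $\epsilon_n>0$ summable and so small that
\[N=\sum_n\epsilon_nM(\cdot\wedge\tau_n)\]
converges absolutely in $\mathbb H^1$. Between consecutive $\tau_n$, the increments of $N$ are a fixed positive multiple of those of $M$. Consequently, in any filtration containing $\{\F_t\}$, $M$ is a local martingale if and only if $N$ is a martingale. The hypotheses of Theorem \ref{main} are also the same for $N$ as for $M$.

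For $T>0$, define
\[\K_T=\{k\in L^\infty(\F_T):E[k\,(H\cdot N)(T)]=0\mbox{ for all bounded predictable }H\},\]
and let $\I=\{k\in\K_T:0\le k\le1\}$. The space $\K_T$ is weak$^*$ closed, contains the constants, and is closed under multiplication by $L^\infty(\F_0)$. It consists of the values at time $T$ of the bounded martingales orthogonal to $N$. By the theorem of \citet{JY77} (see also \citealp[Chapter XI]{Jac79}), the predictable representation property holds if and only if
\begin{equation}\label{prp}
\K_T=L^\infty(\F_0)\quad\mbox{for all }T>0.
\end{equation}

The next lemma says that optimality in a linear program over $\I$ is an almost sure constraint. The corresponding statement is false for general weak$^*$ closed subspaces of $L^\infty$, as the span of $1$ and $y$ in $L^\infty[0,1]$ shows.

\begin{lemma}\label{dual}
For each $\xi\in L^\infty(\F_T)$, there exists $\Gamma\in L^1(\F_T)$ such that $k\in\I$ maximizes $E[k\xi]$ over $\I$ if and only if
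\[k=1\mbox{ a.s. on }\{\xi>\Gamma\}\quad\mbox{and}\quad k=0\mbox{ a.s. on }\{\xi<\Gamma\}.\]
\end{lemma}

\begin{proof}
All processes are stopped at $T$. Let $\mathcal L$ be the space of integrals $H\cdot N$ that belong to $\mathbb H^1$. Those with bounded $H$ are dense in $\mathcal L$. For $\eta\in L^1(\F_T)$, set
\[p(\eta)=\inf_{G\in\mathcal L}E[(\eta-G(T))^+].\]
For $k\in\I$ and $G\in\mathcal L$,
\begin{equation}\label{gap}
E[(\xi-G(T))^+]-E[k\xi]=E\big[(1-k)(\xi-G(T))^++k(\xi-G(T))^-\big].
\end{equation}
The functional $p$ is sublinear, so the Hahn--Banach theorem gives a linear functional below $p$ that agrees with $p$ at $\xi$. Since $p(\eta)\le E[\eta^+]$ and $p$ vanishes on terminal values of $\mathcal L$, this functional is represented by an element of $\I$. Hence $\max_{k\in\I}E[k\xi]=p(\xi)$. By (\ref{gap}), the lemma holds with $\Gamma=G(T)$ if the infimum $p(\xi)$ is attained at $G$. We prove attainment in three steps.

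\medskip
{\em Step 1. A bounded minimizing sequence.}
Let $K=\|\xi\|_\infty$, let $G\in\mathcal L$, and set $\rho=T\wedge\inf\{t:|G(t)|>K\}$. Stopping $G$ at $\rho$ does not increase $E[(\xi-G(T))^+]$. On $\{G(\rho)\ge K\}$ the new cost is zero. On $\{G(\rho)\le-K\}$,
\[E[(\xi-G(T))^+|\F_\rho]\ge E[\xi-G(\rho)|\F_\rho]=E[(\xi-G(\rho))^+|\F_\rho].\]
Elsewhere $\rho=T$. Moreover,
\[E\big[\sup_{t\le\rho}|G(t)|\big]\le K+E|G(\rho)|=K+2E[G(\rho)^-]\le3K+2E[(\xi-G(\rho))^+].\]
Thus there is a minimizing sequence $G^n=H^n\cdot N$ that is bounded in $\mathbb H^1$, with each $H^n$ bounded.

\medskip
{\em Step 2. A pointwise limit of the integrands.}
Let $A=\sum_i[N_i]$ and $c=d[N]/dA$, so that $c$ is nonnegative definite with trace one. Define a finite measure on $\Omega\times[0,T]$ by
\[\mu(B)=E\Big[(1+A(T)^{1/2})^{-1}\int_0^T\one_B\,dA\Big].\]
We may assume that $\mu\ne0$, since otherwise $\mathcal L=\{0\}$. Let $\bar c$ be the conditional expectation of $c$ under $\mu$, given the predictable $\sigma$-algebra. Let $\gamma>0$ be the smallest nonzero eigenvalue of $\bar c$.

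A bounded predictable $H$ with $\bar cH=0$ satisfies $\int H^\top cH\,d\mu=0$, and hence $H\cdot N=0$. We may therefore assume that $H^n$ takes values in the range of $\bar c$. Since $c\le I$, we have $h^\top ch/|h|\le(h^\top ch)^{1/2}$. With the convention $0/0=0$, the Cauchy--Schwarz inequality gives
\[\int\gamma|H^n|\,d\mu\le\int\frac{(H^n)^\top cH^n}{|H^n|}\,d\mu\le\int\big((H^n)^\top cH^n\big)^{1/2}d\mu\le E\big[[G^n](T)^{1/2}\big].\]
The right side is bounded in $n$ by Davis's inequality.

By the theorem of \citet{Kom67}, the Ces\`aro means of a subsequence of $\{H^n\}$ converge $\mu$-almost everywhere to a finite predictable process $H$. These means still give a minimizing sequence that is bounded in $\mathbb H^1$, and we denote them again by $H^n$. Setting all integrands equal to zero on a predictable $\mu$-null set changes none of the integrals. Hence we may assume that $H^n\to H$ at {\em every} point of $\Omega\times[0,T]$. By Fatou's lemma, $G=H\cdot N\in\mathcal L$.

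\medskip
{\em Step 3. Lower semicontinuity.}
Put $\eta=\xi-G(T)$ and $R^n=G^n-G$, and choose $C$ with $E[(R^n)^*]\le C$ for all $n$. It remains to show that
\begin{equation}\label{lsc}
\liminf_{n\to\infty}E[(\eta-R^n(T))^+]\ge E[\eta^+].
\end{equation}
Fix $\Lambda>1$, and write $R=R^n$ for the moment. Since $\int_\Lambda^{\Lambda^2}P\{R^*>\lambda\}\,d\lambda\le C$, there is a $\lambda\in[\Lambda,\Lambda^2]$, depending on $n$, with $\lambda P\{R^*>\lambda\}\le C/\log\Lambda$. Let
\[\tau=\inf\{t:|R(t)|>\lambda\},\qquad F=\{\tau<\infty\}=\{R^*>\lambda\}.\]
On $F^c$, values at $\tau$ and at $\tau-$ are understood as values at $T$.

Let $\kappa(t)=P\{\eta>0|\F_t\}$. Define $\hat\kappa=\kappa(T)$ on $F^c$ and $\hat\kappa=\one_{\{\Delta R(\tau)<0\}}$ on $F$. Then $\hat\kappa$ is $\F_\tau$-measurable with values in $[0,1]$, so
\begin{equation}\label{low}
E[(\eta-R(T))^+]\ge E[\hat\kappa(\eta-R(T))]\ge E[\eta^+]-E[|\eta|\one_F]-E[\hat\kappa R(\tau)].
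\end{equation}
Since $\kappa$ is bounded and $R\in\mathbb H^1$, we have $E[\kappa(\tau)R(\tau)]=E[[\kappa,R](\tau)]$. Separating the jump at $\tau$ gives
\begin{align*}
E[\hat\kappa R(\tau)]={}&E\big[[\kappa,R](\tau-)\big]+E[(\hat\kappa-\kappa(\tau))R(\tau-)\one_F]\\
&+E[(\hat\kappa-\kappa(\tau-))\Delta R(\tau)\one_F].
\end{align*}
The third term is nonpositive by the choice of $\hat\kappa$. The second is at most $\lambda P(F)\le C/\log\Lambda$.

We show that the first term tends to zero as $n\to\infty$. The integration by parts formula gives
\[[R](\tau-)=R(\tau-)^2-2\int_{(0,\tau]}R(s-)\,dR(s)+2R(\tau-)\Delta R(\tau)\one_F.\]
The integrand is bounded by $\lambda$, so $E[[R](\tau-)]\le\Lambda^4+4C\Lambda^2$. Let $B_n=\{|H^n-H|>1\}$. Splitting $R$ over $B_n^c$ and $B_n$, and using the Fefferman and Kunita--Watanabe inequalities, we obtain
\[\big|E[[\kappa,R^n](\tau-)]\big|\le C'\|\one_{B_n^c}\cdot R^n\|_{\mathbb H^1}+(\Lambda^4+4C\Lambda^2)^{1/2}\Big(E\int_0^T\one_{B_n}\,d[\kappa]\Big)^{1/2},\]
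with $C'$ a universal constant. Since $H^n\to H$ everywhere, both terms tend to zero by dominated convergence.

Finally, $P(F)\le C/\Lambda$, so $E[|\eta|\one_F]\to0$ as $\Lambda\to\infty$, uniformly in $n$. Letting $n\to\infty$ and then $\Lambda\to\infty$ in (\ref{low}) gives (\ref{lsc}).
\end{proof}

For $C_0,C_1\in\F_T$, define
\[\I(C_0,C_1)=\{k\in\I:k=0\mbox{ a.s. outside }C_1,\ k=1\mbox{ a.s. outside }C_0\}.\]
We call this set {\em unordered} if it contains no two distinct elements with $k\le k'$.

\begin{lemma}\label{sets}
Suppose that $M$ does not have the predictable representation property. Then there exist $T>0$ and $C_0,C_1\in\F_T$ such that $\I(C_0,C_1)$ is nonempty, is unordered, and contains no indicator of a set in $\F_0$. Under the additional hypothesis of Theorem \ref{main}(c), the sets can be chosen so that $\I(C_0,C_1)$ has an element that is not an indicator.
\end{lemma}

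\begin{proof}
By (\ref{prp}), there is a $T$ for which $\I\not\subset L^\infty(\F_0)$. Let $\{\phi_j\}$ be a sequence with $|\phi_j|\le1$ whose span is dense in $L^1(\F_T)$. The map $k\mapsto(2^{-j}E[k\phi_j])_j$ is an affine homeomorphism of $\I$, with its weak$^*$ topology, onto a compact convex subset of $\ell^2$. Such a set is the closed convex hull of its exposed points \citep{Kle58}. A vector $a\in\ell^2$ corresponds to the bounded random variable $\xi=\sum_j2^{-j}a_j\phi_j$. Hence there is a $k\in\I\setminus L^\infty(\F_0)$ that is the only maximizer of $E[k\xi]$ over $\I$, for some bounded $\xi$.

Suppose first that $k$ is not an indicator. Take $\Gamma$ from Lemma \ref{dual}, and set $C_0=\{\xi\le\Gamma\}$ and $C_1=\{\xi\ge\Gamma\}$. Then $\I(C_0,C_1)=\{k\}$, and all the assertions hold.

Now suppose that $k=\one_A$, so that $A\notin\F_0$. For the first assertion, take $C_0=A^c$ and $C_1=A$. For the second, let $a(t)=P(A|\F_t)$. With positive probability $0<a(0)<1$, and then $0<a(t)<1$ for all small $t$. Also, $N(r)\neq0$ for arbitrarily small rational $r$. Hence there exist a rational $r\le T$, a coordinate $i$ and a sign such that the event $\Pi=\{\pm N_i(r)>0\}$ meets $\{0<a(r)<1\}$ in a set of positive probability. Set
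\[C_0=A^c\cup\Pi,\qquad C_1=A\cup\Pi.\]
Then $\I(C_0,C_1)$ consists of the elements of $\I$ that equal $\one_A$ outside $\Pi$.

If $k'\le k''$ are two such elements, then $k''-k'$ vanishes outside $\Pi$ and $E[(k''-k')N_i(r)]=0$. Hence $k'=k''$, and the set is unordered. If it contained $\one_B$ with $B\in\F_0$, it would contain $\one_A\one_B$ and $\one_A+\one_B-\one_A\one_B$. These are ordered, so $A=B$ a.s., a contradiction.

Finally, for $G=H\cdot N$ with $H$ bounded,
\[E[\one_\Pi(\one_A-a(r))G(T)]=E[\one_A\one_\Pi(G(T)-G(r))]=0,\]
because $\one_A\in\K_T$ and $\one_\Pi\one_{(r,T]}H$ is predictable. Thus $\one_{A\setminus\Pi}+a(r)\one_\Pi$ belongs to $\I(C_0,C_1)$, and it is not an indicator.
\end{proof}

\section{Markovian equations and the proof of the main theorem}\label{markov}

The sets $C_0$ and $C_1$ depend on the whole path of the input. The next lemma constructs a Markovian equation that chooses a label $\ell\in\{0,1\}$ at time zero, records the input in two real coordinates, and has no continuation unless the input lies in $C_\ell$. Write $D=D_{\R^m}[0,\infty)$.

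\begin{lemma}\label{code}
Let $C_0,C_1\subset D$ be Borel sets that depend only on the restriction of the path to $[0,T+1)$. There exist a bounded Borel function $b:[0,\infty)\times\R^3\times\R^m\to\R^3$ and nonanticipating Borel maps $y\mapsto x^\ell(\cdot,y)$, $\ell=0,1$, with the following properties. For each $y\in D$, the solutions of
\begin{equation}\label{ode}
x(t)=\int_0^tb(s,x(s),y(s))\,ds,\qquad t\geq0,
\end{equation}
are exactly the paths $x^\ell(\cdot,y)$ for which $y\in C_\ell$. For each $t>0$, $\ell$ is a Borel function of $x^\ell(t,y)$.
\end{lemma}

\begin{proof}
Put $S=T+2$ and $t_0=0$. Let $(t_n,O_n)_{n\ge1}$ enumerate the pairs consisting of a rational time in $[0,S)$ and a rational open ball in $\R^m$. For vectors $v_n\in\R^2$ with $|v_n|\le4^{-n}$, define
\[\Phi(t,\beta)=\sum_{n\ge0}\beta_n(t-t_n)^+v_n,\qquad0\le t\le S,\quad\beta\in\{0,1\}^{\{0,1,\ldots\}}.\]
We first show that the $v_n$ can be chosen so that
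\begin{equation}\label{inj}
\Phi(t,\beta)=\Phi(t,\beta')\quad\mbox{implies}\quad\beta_n=\beta'_n\mbox{ for all $n$ with }t_n<t.
\end{equation}
If (\ref{inj}) fails, and $n$ is the first index at which it fails, then $v_n$ belongs to
\[E_n=\Big\{\sum_{j>n}\delta_j\frac{(t-t_j)^+}{t-t_n}v_j:\ t_n<t\le S,\ \delta_j\in\{-1,0,1\}\Big\}.\]
Restrict $t$ to $[t_n+\epsilon,S]$ and truncate the sum at $j=J$. The corresponding part of $E_n$ lies within distance $C_\epsilon4^{-J}$ of at most $3^J$ curves of length at most $C_\epsilon$. Letting $J\to\infty$, we see that $E_n$ has zero area. The set $E_n$ depends only on $v_{n+1},v_{n+2},\ldots$. Thus, if the $v_n$ are independent and uniform on their discs, (\ref{inj}) holds almost surely. Fix such a choice.

Let $Q=\{(t,\Phi(t,\beta))\}$ be the union of all the graphs, and let $Q^{n,i}$ be the union of those with $\beta_n=i$. These sets are compact. By (\ref{inj}), $Q^{n,0}$ and $Q^{n,1}$ are disjoint over $\{t>t_n\}$. A continuous curve whose graph lies in $Q$ therefore stays in one of them on $(t_n,S]$. Since this is true for each $n$, the curve is $\Phi(\cdot,\beta)$ for a single $\beta$. Conversely, each $\Phi(\cdot,\beta)$ solves $z'=g(t,z)$ almost everywhere, where
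\[g(t,z)=\sum_{n\ge0}v_n\one_{\{t_n<t\}}\one_{Q^{n,1}}(t,z).\]

For $\ell\in\{0,1\}$ and $y\in D$, define $\beta(\ell,y)$ by $\beta_0=\ell$ and $\beta_n=\one_{O_n}(y(t_n))$, $n\ge1$. By (\ref{inj}), $\Phi(t,\beta(\ell,y))$ determines $\ell$ and the restriction of $y$ to $[0,t)$, for $t>0$. Consider the Borel set of triples $(t,\ell,y)$ such that $0<t\le S$, $y(s)=y(t-)$ for all $s\ge t$, and $y\in C_\ell$ if $t>T+1$. Let $\Theta$ be its image under
\[(t,\ell,y)\mapsto\big(t,\Phi(t,\beta(\ell,y)),y(t-)\big).\]
This map is Borel and one-to-one, so $\Theta$ is Borel by the Lusin--Souslin theorem \citep[Theorem 15.1]{Kec95}. For $x=(z,v)\in\R^2\times\R$, let (\ref{ode}) be the system
\[z'=g(t,z),\qquad v'=\one_{\{v=0\}}\one_{\{(t,z,y(t))\notin\Theta\}}\]
for $t\le S$, with $b=0$ for $t>S$. Set $x^\ell(t,y)=(\Phi(t\wedge S,\beta(\ell,y)),0)$.

If $y\in C_\ell$, then $x^\ell(\cdot,y)$ is a solution, because $y(t)=y(t-)$ for almost every $t$. Conversely, let $(z,v)$ be a solution. By (\ref{kill}), $v=0$ and $(t,z(t),y(t))\in\Theta$ for almost every $t\le S$. Since $Q$ is closed, it contains the graph of $z$, so $z=\Phi(\cdot,\beta)$ for some $\beta$. Put $\ell=\beta_0$.

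For almost every $t$ there is now a path $y^t$ with $y^t(t-)=y(t)$ such that $\beta(\ell,y^t)$ agrees with $\beta$ at all indices with $t_n<t$. For two such times $s<t$, the paths $y^s$ and $y^t$ agree on $[0,s)$. Thus $y^t(s-)=y(s)$ for almost every $s<t$, and right continuity gives $y^t=y$ on $[0,t)$. It follows that $\beta=\beta(\ell,y)$. Taking $t>T+1$ shows that $y\in C_\ell$.
\end{proof}

\begin{proof}{\bf [of Theorem \ref{main}]}
Assume the predictable representation property, and let $(X,Y)$ be a solution with filtration $\{\G_t\}$. By (\ref{prp}) and the Hahn--Banach theorem, the random variables $h=f+(H\cdot N)(T)$, with $f\in L^1(\F_0)$, $H$ bounded and $\{\F_t\}$-predictable, and $T>0$, are dense in $L^1(\F_\infty)$. Each satisfies $E[h|\G_t]=E[h|\F_t]$, since $H\cdot N$ is a martingale in both filtrations. The identity extends to all of $L^1(\F_\infty)$. Consequently,
\begin{equation}\label{comp}
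E[g|Y]=E[g|\F_t]\quad\mbox{for all bounded, $\G_t$-measurable }g.
\end{equation}

Realize two solutions $X_1$ and $X_2$ on one space, conditionally independent given $Y$. If $g_i$ is a bounded function of the path of $X_i$ up to time $t$, then $E[g_1g_2|Y]=E[g_1|Y]E[g_2|Y]$ is $\F_t$-measurable by (\ref{comp}). Hence $N$ is a martingale for the filtration generated by $X_1$, $X_2$ and $\{\F_t\}$, and for its usual augmentation. Pathwise uniqueness gives $X_1=X_2$, so the two conditional laws given $Y$ are the same point mass. This proves uniqueness of the joint law. It also shows that $X$ is strong, and then (\ref{comp}) shows that $X$ is adapted. Part (a) follows.

For (b) and (c), take $T$, $C_0$ and $C_1$ from Lemma \ref{sets}. Since $C_0,C_1\in\F_T$, they agree almost surely with Borel sets of paths that depend only on $[0,T+1)$. Let $b$ be given by Lemma \ref{code}, and consider
\begin{equation}\label{ce}
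X(t)=\int_0^tb(s,X(s),Y(s))\,ds.
\end{equation}
Fix a filtration $\{\G_t\}$ satisfying the usual conditions, to which $Y$ is adapted and for which $N$ is a martingale. Call $L$ a {\em label} if it is a $\G_0$-measurable, $\{0,1\}$-valued random variable with $Y\in C_L$ a.s. By Lemma \ref{code} and the right continuity of $\{\G_t\}$, the solutions of (\ref{ce}) for this filtration are exactly the processes $x^L(\cdot,Y)$ with $L$ a label. For a label $L$, we have $E[L\,(H\cdot N)(T)]=0$ for all bounded, $\{\F_t\}$-predictable $H$. Hence
\begin{equation}\label{lab}
E[L|\F_T]\in\I(C_0,C_1).
\end{equation}

{\em Existence.} Given $k\in\I(C_0,C_1)$, construct $L\in\{0,1\}$ on an extension of the space so that $P\{L=1|Y\}=k$. For $s<t$ and $B\in\F_s$,
\[E[L\one_B(N(t)-N(s))]=E[k\one_B(N(t\wedge T)-N(s\wedge T))]=0,\]
and the same holds with $1-L$ in place of $L$. Thus $N$ is a martingale for the usual augmentation of $\{\F_t\vee\sigma(L)\}$, and $L$ is a label. The resulting solution is strong only if $k$ is an indicator.

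{\em Pathwise uniqueness.} If $L_1$ and $L_2$ are labels for the same filtration, then so are $L_1\wedge L_2$ and $L_1\vee L_2$. By (\ref{lab}), their conditional expectations are ordered elements of $\I(C_0,C_1)$. They are therefore equal, and $L_1=L_2$ a.s.

{\em No adapted solution.} The label of an adapted solution would be $\F_0$-measurable. By (\ref{lab}), $\I(C_0,C_1)$ would then contain the indicator of a set in $\F_0$, contrary to Lemma \ref{sets}.

This proves (b). For (c), use the element of $\I(C_0,C_1)$ that is not an indicator.
\end{proof}

\section{Semimartingale solutions}\label{semi}

For the integral in (\ref{sde}) to be defined, the driver need only be a semimartingale. Let the input be a standard Brownian motion $Y=M=W$ on a finite interval $[0,T]$. A {\em semimartingale solution} is defined as in Definition \ref{soldef}, except that $W$ is required only to be a $\{\G_t\}$-semimartingale. It is a {\em $p$-solution} if
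\[W(t)-\int_0^ta(s)\,ds\]
is a $\{\G_t\}$-Brownian motion for a progressive process $a$ with $\int_0^T|a(s)|^p\,ds<\infty$ a.s. In each class, pathwise uniqueness refers to two solutions with the same $W$ and the same filtration.

\begin{theorem}\label{pthm}\
\begin{itemize}
\item[a)] If (\ref{sde}) has a $2$-solution and pathwise uniqueness holds for $2$-solutions, then all $2$-solutions are strong and have the same joint law.
\item[b)] There is a Markovian equation in $\R^4$ for which pathwise uniqueness holds among all semimartingale solutions, but which has two solutions with different joint laws and a solution that is not strong. These three are $p$-solutions for every $1\le p<2$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
Part (a) is a Yamada--Watanabe theorem for solutions that need not be compatible. It does not conflict with Theorem \ref{abs}, because square integrability of the drift is not a family of linear identities. The strong solution it provides may anticipate $W$.}
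\end{remark}

\begin{proof}
For (a), let $(X,W)$ be a $2$-solution with law $\mu$ and drift $a$. We show that $\mu$ is absolutely continuous with respect to a compatible law. Let $B=W-\int_0^\cdot a\,ds$, and set
\[\rho_n=T\wedge\inf\Big\{t:\int_0^t|a|^2\,ds\ge n\Big\},\qquad W^n=B+\int_0^{\cdot\wedge\rho_n}a\,ds.\]
By Girsanov's theorem, $W^n$ is a $\{\G_t\}$-Brownian motion under a measure $P^n$ equivalent to $P$. Let $\mu^n$ be the law of $(X,W^n)$ under $P^n$, and let $\bar\mu=\sum_{n\ge1}2^{-n}\mu^n$. Under $\bar\mu$, the second coordinate is a Brownian motion for the joint coordinate filtration, so $\bar\mu$ is compatible. Since $P\{W^n=W\}\to1$, we have $\mu\ll\bar\mu$.

Take two $2$-solutions with laws $\mu_i\ll\bar\mu_i$, $i=1,2$. All four laws have Wiener measure as their second marginal. Thus the conditional laws of the first coordinate given $W$ are also absolutely continuous, almost surely. It follows that the conditionally independent coupling of $\mu_1$ and $\mu_2$ is absolutely continuous with respect to that of $\bar\mu_1$ and $\bar\mu_2$.

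Under the latter coupling, $W$ is a Brownian motion for the joint filtration, by the argument following (\ref{comp}). Under the former, Girsanov's theorem for absolutely continuous measures \citep[Theorem III.3.24]{JS03} gives $W$ an almost surely square integrable drift. Thus $X_1$ and $X_2$ are $2$-solutions for the same filtration, and so they are equal. The two conditional laws given $W$ are therefore the same point mass, which proves (a).

For (b), take $W$ scalar and $T=2$. Let $s_n=1-1/n$ and $w_n=W(s_{n+1})-W(s_n)$, $n\geq1$. Let $\psi=2^{-n^2}$ on $(s_n,s_{n+1}]$ and $\psi=0$ elsewhere, and put
\[\zeta=\int_0^1\psi\,dW=\sum_n2^{-n^2}w_n.\]
Fix a homeomorphism $\chi:\R\to(0,1)$, and let
\[C=\{x\in\R^3:x_3=-\chi(x_1)\mbox{ or }x_3=\chi(x_1+x_2)\}.\]
Consider, with $X(0)=0$,
\begin{align*}
dX_1&=\one_{\{t\le1\}}\,dW,& dX_3&=t^{-1}X_3\one_{\{|X_3|<t\le1\}}\,dt,\\
dX_2&=\psi(t)\,dW,& dX_4&=\one_{\{X_4=0\}}\one_{\{t>1\}}\one_{\{(X_1,X_2,X_3)\notin C\}}\,dt.
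\end{align*}
The drift of $X_3$ has absolute value less than one. Hence $|X_3(t)|<t$ for $t>0$, and $X_3(t)=c\,(t\wedge1)$ for a $\G_0$-measurable $c\in(-1,1)$. By (\ref{kill}), solutions correspond exactly to $\G_0$-measurable random variables $c$ with
\[c\in\{-\chi(W(1)),\ \chi(W(1)+\zeta)\}\quad a.s.\]

Each of $W(1)$ and $W(1)+\zeta$ has the form $\int_0^1\phi\,dW$ with $\phi$ deterministic and $1\le\phi\le2$. When this random variable is revealed at time zero, $W$ acquires the drift
\[a(t)=\one_{\{t<1\}}\,\phi(t)\int_t^1\phi\,dW\Big/\int_t^1\phi(s)^2\,ds;\]
see \citet{CJ85}. Under the original measure, $a(t)$ is a centered Gaussian variable with variance at most $4/(1-t)$. Hence $E\int_0^1|a|^p\,dt<\infty$ for $p<2$. The two choices of $c$ give solutions with different laws. Choosing between them with an independent coin gives a solution that is not strong.

To prove pathwise uniqueness, let two semimartingale solutions for the same filtration differ on the event $A\in\G_0$. On $A$, both possible values of $c$ are known at time zero, so $\zeta\one_A$ is $\G_0$-measurable. Thus
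\[H=\one_A\sum_n\sgn\Big(\zeta-\sum_{j<n}2^{-j^2}w_j\Big)\one_{(s_n,s_{n+1}]}\]
is bounded and predictable. By the Borel--Cantelli lemma, $n^{-3}\le|w_n|\le1$ for all large $n$. Since $\sum_{j>n}2^{-j^2}\le2^{-2n}2^{-n^2}$, the sign in the $n$th term of $H$ equals $\sgn(w_n)$ for all large $n$. Moreover, $\sum_n|w_n|=\infty$ a.s., because the terms are independent, their means are of order $1/n$, and their variances are summable. Therefore $\int_0^{s_n}H\,dW\to\infty$ on $A$. Since $W$ is a $\{\G_t\}$-semimartingale, these integrals converge to the finite limit $\int_0^1H\,dW$. Hence $P(A)=0$.
\end{proof}

\end{document}
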